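\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\range}[1]{\llbracket #1\rrbracket}
\newcommand{\bl}[1]{\langle #1\rangle}

\title{$\lambda$-shaped random matrices, $\lambda$-plane trees, and resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisi and Cunden proved that the squared singular values of a random matrix
shaped like a dilated self-conjugate Young diagram have an almost sure
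limiting distribution, whose moments count $\lambda$-plane trees. We give a
short proof under the same hypothesis of finite variance. It rests on one
inequality: the $L^1$ distance from the diagonal of the resolvent to the
generating function of the trees is at most a quarter of itself, plus a
vanishing term. The proof involves no enumeration of walks, no truncation
and no complex analysis.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns random matrices whose nonzero entries fill a Young diagram
$\lambda$. Placing i.i.d.\ complex random variables in the boxes of $\lambda$,
and zeros elsewhere, produces a \emph{$\lambda$-shaped random matrix} $X$. Our
goal is a short derivation of the limiting spectrum of $XX^*$ as the diagram is
dilated.

Rectangular diagrams lead to the Marchenko--Pastur law~\cite{MP}. Dilated
staircases were treated by Cunden, Ligab\`o and Monni~\cite{CLM}, who found
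that the limiting moments count the labelled trees of Gu, Prodinger and
Wagner~\cite{GPW}.

Bisi and Cunden~\cite{BC} then settled the case of all self-conjugate diagrams,
introducing \emph{$\lambda$-plane trees} for this purpose. Their proof expands
traces into closed walks, sorts the walks into isomorphism classes, and counts
the labellings of the classes that survive. It relies on~\cite{BS} for two
further steps: a variance bound over pairs of walks, and a truncation to
bounded entries. The result can also be deduced from Zhu's work on Gram
matrices with a variance profile~\cite[Section~8]{Zhu}, which likewise proceeds
by truncation and enumeration of walks.

The other established route to such theorems is the resolvent method, which
goes back to~\cite{MP} and was developed for variance profiles by
Girko~\cite{Girko}. There one shows that the diagonal of the resolvent
approaches the solution of a nonlinear system, whose existence and uniqueness
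are proved separately. Hachem, Loubaton and Najim~\cite{HLN} do so for
continuous profiles and entries with $4+\epsilon$ moments, using a contraction
far from the spectrum. Closest in spirit to this note is Yaskov's short
proof~\cite{Yaskov} of the Marchenko--Pastur theorem, which covers rectangular
shapes and needs only finite variance. It rests on a law of large numbers for
quadratic forms in arbitrary bounded matrices, verified by means of the
Marcinkiewicz--Zygmund inequality and a truncation.

Here we follow the resolvent route with two shortcuts. First, we compare the
resolvent directly with the generating function of the trees, at a small real
argument. No system has to be solved, and the moments are read off from the
series. Second, we measure the error entry by entry in $L^1$. Finite variance
is an obstacle only for the products $|X_{i,j}|^2Q_{jj}$, where $Q$ is a
resolvent independent of row $i$. By independence, replacing $Q_{jj}$ with its
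deterministic limit costs essentially the error that we are estimating, and
this cost can be absorbed. What remains is an ordinary average of i.i.d.\
variables, so no general theorem on quadratic forms is needed. The separate
tools are classical, and our contribution is this way of closing the estimate.
In Section~\ref{sec:prelim} we set up the model and collect those tools. In
Section~\ref{sec:main} we state the theorem of Bisi and Cunden
(Theorem~\ref{thm:main}) and derive it from the $L^1$ estimate
(Proposition~\ref{prop:main}).

\section{Preliminaries and background}
\label{sec:prelim}

This section fixes the notation, which mostly follows~\cite{BC}, and records
one matrix lemma and three textbook results. We write
$\range{n}:=\{1,\dots,n\}$.

A \textbf{partition} $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell\geq1)$ of
\textbf{length} $\ell\geq1$ is identified with its \textbf{Young diagram}
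$\{(a,b)\colon a\in\range{\ell},\ b\in\range{\lambda_a}\}$. Exchanging the two
coordinates gives the \textbf{conjugate} $\lambda'$. We assume that $\lambda$
is \textbf{self-conjugate}, that is, $\lambda=\lambda'$. For $N\geq1$, put
\[
n:=N\ell,\qquad \bl{i}:=\lceil i/N\rceil\in\range{\ell}\quad\text{for } i\in\range{n}.
\]
The \textbf{dilation} $N\lambda$ consists of the pairs $(i,j)\in\range{n}^2$
with $(\bl{i},\bl{j})\in\lambda$, or equivalently with $j\leq N\lambda_{\bl{i}}$.

Let $(X_{i,j})_{i,j\geq1}$ be i.i.d.\ complex random variables with
$\EE X_{i,j}=0$ and $\EE|X_{i,j}|^2=1$. No other assumption is made on their
law. Define the $n\times n$ matrices
\[
X_N:=\big(X_{i,j}\mathbf{1}_{(i,j)\in N\lambda}\big)_{i,j\in\range{n}},
\qquad W_N:=\frac1n X_NX_N^*.
\]
The \textbf{spectral distribution} $F_N$ gives mass $1/n$ to each eigenvalue of
$W_N$, counted with multiplicity.

The following standard identities describe the effect of deleting a row.

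\begin{lemma}
\label{lem:row}
Let $Y$ be a complex $n\times n$ matrix with rows $y_1,\dots,y_n$. Fix
$i\in\range{n}$ and set
\[
R:=(I+YY^*)^{-1},\qquad S:=(I+Y^*Y)^{-1},\qquad
Q:=\Big(I+\sum_{p\neq i}y_p^*y_p\Big)^{-1}.
\]
Then
\[
\textup{(i)}\ \ R_{ii}=\frac{1}{1+y_iQy_i^*},\qquad
\textup{(ii)}\ \ \sum_{j=1}^n|Q_{jj}-S_{jj}|\leq1,\qquad
\textup{(iii)}\ \ 0\leq\Tr Q-\Tr R\leq1.
\]
\end{lemma}

\begin{proof}
Let $q:=y_iQy_i^*\geq0$. As $S^{-1}=Q^{-1}+y_i^*y_i$, the Sherman--Morrison
formula gives
\[
Q-S=\frac{Qy_i^*y_iQ}{1+q}.
\]
This matrix is nonnegative definite, and its trace $y_iQ^2y_i^*/(1+q)$ is at
most $1$ because $0\leq Q\leq I$. This proves (ii). It also proves (iii), since
$YY^*$ and $Y^*Y$ have the same eigenvalues. Finally, $R=I-YSY^*$, so
$R_{ii}=1-q+q^2/(1+q)=1/(1+q)$.
\end{proof}

We use two results from probability.

\begin{theorem}[Law of large numbers in $L^1$ {\cite[Section~14.5]{Williams}}]
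\label{thm:lln}
If $Z_1,Z_2,\dots$ are i.i.d.\ and integrable, then
$\EE\big|\frac1N\sum_{j=1}^NZ_j-\EE Z_1\big|\to0$ as $N\to\infty$.
\end{theorem}

\begin{theorem}[Bounded differences {\cite[Lemma~1.2]{McD}}]
\label{thm:mcd}
Let $Z$ be a real measurable function of $n$ independent random vectors, which
changes by at most $1$ when any one of them is changed. Then
$\PP(|Z-\EE Z|\geq\eta n)\leq2e^{-2\eta^2n}$ for all $\eta>0$.
\end{theorem}

We also use Helly's selection theorem: any sequence of probability measures on
$[0,\infty)$ has a subsequence that converges \textbf{vaguely}, meaning against
continuous functions vanishing at infinity, to a measure of mass at most $1$.
If the limit has mass $1$, the convergence is weak.

\section{$\lambda$-plane trees and the diagonal of the resolvent}
\label{sec:main}

We now state the limit theorem and the estimate behind it. Both are proved in
the second half of the section. A \textbf{plane tree} is a finite rooted tree
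in which the children of each vertex are ordered.

\begin{definition}[\cite{BC}]
A \textbf{$\lambda$-plane tree} is a plane tree whose vertices $v$ carry labels
$c(v)\in\range{\ell}$, with $(c(u),c(v))\in\lambda$ for all adjacent $u$ and
$v$. We denote by $C_k^\lambda$ the number of $\lambda$-plane trees with $k$
edges (so $k+1$ vertices), and by $C_k^{\lambda,a}$ the number of those whose
root has label $a$.
\end{definition}

\begin{example}
For $\lambda=(1)$ the labels play no role, and $C_k^\lambda$ is a Catalan
number. For the staircase $\lambda=(r,r-1,\dots,1)$ the constraint reads
$c(u)+c(v)\leq r+1$, which gives the trees of~\cite{GPW}.
\end{example}

\begin{theorem}[{\cite[Section~3]{BC}}]
\label{thm:main}
Let $\lambda$ be a self-conjugate partition of length $\ell$. There is a unique
probability distribution $F^\lambda$ on $[0,\infty)$ with moments
\[
\int_0^\infty x^k\,\de F^\lambda(x)=m_k:=\frac{C_k^\lambda}{\ell^{k+1}},
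\qquad k\geq0.
\]
Almost surely, $F_N$ converges weakly to $F^\lambda$ as $N\to\infty$.
\end{theorem}

There are at most $4^k$ plane trees with $k$ edges, since each is encoded by
the $2k$ up and down steps of its contour. Hence
$C_k^{\lambda,a}\leq(4\ell)^k$ and $m_k\leq4^k$. For $0<t\leq1/8$, the series
\[
g_a=g_a(t):=\sum_{k\geq0}C_k^{\lambda,a}\Big(-\frac t\ell\Big)^k,
\qquad a\in\range{\ell},
\]
therefore converge absolutely, and $|g_a|\leq2$. As in~\cite[Section~5]{BC},
cut the edge joining the root to its first child. This splits a tree with root
label $a$ and at least one edge into an arbitrary pair of $\lambda$-plane
trees, with root labels $a$ and $b\leq\lambda_a$. Thus
$g_a=1-\frac t\ell\,g_a\sum_{b\leq\lambda_a}g_b$, that is,
\begin{equation}
\label{eq:tree}
\frac1{g_a}=1+\frac t\ell\sum_{b\leq\lambda_a}g_b
=1+\frac tn\sum_{j\leq N\lambda_a}g_{\bl{j}}.
\end{equation}
This identity has the same form as Lemma~\ref{lem:row}(i), and comparing the
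two gives the main estimate.

\begin{proposition}
\label{prop:main}
Fix $0<t\leq1/8$ and let $R:=(I+tW_N)^{-1}$. Then
\[
\delta_N:=\max_{i\in\range{n}}\EE\big|R_{ii}-g_{\bl{i}}\big|
\xrightarrow{N\to\infty}0.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $i\in\range{n}$ and apply Lemma~\ref{lem:row} to $Y:=\sqrt{t/n}\,X_N$. The
matrix $Q$ is independent of row $i$. Since $\lambda=\lambda'$, the transpose
$Y^{\mathsf T}$ has the same law as $Y$. Therefore
$S^{\mathsf T}=(I+Y^{\mathsf T}(Y^{\mathsf T})^*)^{-1}$ has the same law as
$R$, and
\begin{equation}
\label{eq:sym}
\EE\big|S_{jj}-g_{\bl{j}}\big|\leq\delta_N\qquad\text{for all } j\in\range{n}.
\end{equation}

Put $a:=\bl{i}$. Subtracting~\eqref{eq:tree} from the reciprocal of
Lemma~\ref{lem:row}(i), we get $1/R_{ii}-1/g_a=t(A+B+D)$, where
\begin{gather*}
A:=\frac1n\sum_j|X_{i,j}|^2\big(Q_{jj}-g_{\bl{j}}\big),\qquad
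B:=\frac1n\sum_j\big(|X_{i,j}|^2-1\big)g_{\bl{j}},\\
D:=\frac2n\sum_{j<h}\operatorname{Re}\big(X_{i,j}Q_{jh}\overline{X_{i,h}}\big),
\end{gather*}
and the indices $j,h$ run over $\range{N\lambda_a}$. As $0<R_{ii}\leq1$,
$|g_a|\leq2$ and $t\leq1/8$, it follows that
\begin{equation}
\label{eq:compare}
|R_{ii}-g_a|=t\,R_{ii}\,|g_a|\,|A+B+D|\leq\tfrac14\big(|A|+|B|+|D|\big).
\end{equation}

In $A$, the factor $|X_{i,j}|^2$ has mean $1$ and is independent of $Q$.
Lemma~\ref{lem:row}(ii) and~\eqref{eq:sym} then give
\[
\EE|A|\leq\frac1n\sum_j\EE\big|Q_{jj}-g_{\bl{j}}\big|\leq\frac1n+\delta_N.
\]

In $B$, the indices form at most $\ell$ blocks of size $N$, and $g_{\bl{j}}$ is
constant on each block. Hence
\[
\EE|B|\leq2\epsilon_N,\qquad\text{where}\quad
\epsilon_N:=\EE\Big|\frac1N\sum_{j=1}^N|X_{1,j}|^2-1\Big|,
\]
and $\epsilon_N\to0$ by Theorem~\ref{thm:lln}.

In $D$, the summands are orthogonal conditionally on $Q$: of two distinct pairs
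$\{j,h\}$, one contains an index missing from the other, and the corresponding
entry of row $i$ is centred. Since $0\leq Q\leq I$,
\[
(\EE|D|)^2\leq\EE D^2\leq\frac4{n^2}\sum_{j<h}\EE|Q_{jh}|^2
\leq\frac2{n^2}\,\EE\Tr Q^2\leq\frac2n.
\]

Taking expectations in~\eqref{eq:compare} and maximising over $i$, we obtain
\begin{equation}
\label{eq:close}
\delta_N\leq\frac14\Big(\delta_N+\frac1n+2\epsilon_N+\sqrt{\frac2n}\Big).
\end{equation}
As $\delta_N\leq3$ is finite, this forces $\delta_N\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<t\leq1/8$. By Proposition~\ref{prop:main},
\[
\frac1n\,\EE\Tr R\xrightarrow{N\to\infty}\frac1\ell\sum_{a=1}^\ell g_a
=\sum_{p\geq0}m_p(-t)^p.
\]
We remove the expectation by concentration over the rows, as in~\cite{GL}. By
Lemma~\ref{lem:row}(iii), $\Tr R$ lies in the interval $[\Tr Q-1,\Tr Q]$, which
does not depend on row $i$. Changing one row of $X_N$ thus changes $\Tr R$ by
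at most $1$. Theorem~\ref{thm:mcd} and the Borel--Cantelli lemma show that,
almost surely,
\begin{equation}
\label{eq:as}
\int_0^\infty\frac{\de F_N(x)}{1+tx}=\frac1n\Tr R
\xrightarrow{N\to\infty}\sum_{p\geq0}m_p(-t)^p
\qquad\text{for all } t\in T:=\{\tfrac18,\tfrac19,\tfrac1{10},\dots\}.
\end{equation}

Fix an outcome for which~\eqref{eq:as} holds, and let $\mu$ be any vague
subsequential limit of $(F_N)$. We claim that, for every $k\geq0$,
\begin{equation}
\label{eq:ind}
\int_0^\infty\frac{x^k}{1+tx}\,\de\mu(x)=\sum_{p\geq0}m_{k+p}(-t)^p
\qquad\text{for all } t\in T.
\end{equation}
The case $k=0$ follows from~\eqref{eq:as}, because $1/(1+tx)$ vanishes at
infinity. Suppose that~\eqref{eq:ind} holds for some $k$. Letting
$t\downarrow0$ in $T$, monotone convergence gives $\int x^k\,\de\mu=m_k$.
Subtracting~\eqref{eq:ind} from this equality and dividing by $t$
gives~\eqref{eq:ind} for $k+1$.

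So $\mu$ has moments $(m_k)_{k\geq0}$, and its mass is $m_0=1$. Any measure on
$[0,\infty)$ with these moments is supported in $[0,4]$, since it gives
$[x,\infty)$ mass at most $(4/x)^k$ for all $x>4$ and all $k$. By the
Weierstrass approximation theorem there is only one such measure, which we call
$F^\lambda$. By Helly's theorem, every subsequence of $(F_N)$ has a further
subsequence converging weakly to $F^\lambda$. Hence the whole sequence
converges weakly to $F^\lambda$.
\end{proof}

\begin{remark}
The proof also covers a partition $\lambda$ that is not self-conjugate. Take
$\ell:=\max(\lambda_1,\lambda'_1)$, pad $\lambda$ and $\lambda'$ with zero
parts, and require $(c(u),c(v))\in\lambda$ whenever $u$ and $v$ are adjacent
and $u$ has even depth. Let $g'_a$ and $\delta'_N$ be the quantities attached
to $\lambda'$. The subtree of the first child is now a $\lambda'$-plane tree,
and $Y^{\mathsf T}$ has shape $N\lambda'$. So the sums in~\eqref{eq:tree},
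$A$ and $B$ involve $g'$ in place of $g$, and~\eqref{eq:sym} holds with $g'$
and $\delta'_N$. Inequality~\eqref{eq:close} becomes
$\delta_N\leq\frac14\delta'_N+o(1)$, and by symmetry
$\delta'_N\leq\frac14\delta_N+o(1)$. Both errors therefore vanish in the limit,
and the proof of Theorem~\ref{thm:main} is unchanged.
\end{remark}

\end{document}
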